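\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\usepackage{hyperref}
\hypersetup{colorlinks, citecolor=black, linkcolor=black}

\title{Wronskian Appell Polynomials with Integer Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

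\begin{document}
\maketitle

\begin{abstract}
We determine all Appell sequences whose Wronskian Appell polynomials have integer coefficients: they are those whose $k$th cumulant is a multiple of $\prod_{j=1}^k j/\gcd(j,k)$ for every $k$.
This replaces a sufficient condition of Bonneux, Hamaker, Stembridge and Stevens by a weaker one that is also necessary.
More generally, for any bounds on the size of the Wronskians and on the degrees of their entries, we give free generators for the ring generated by the coefficients.
As an application, we obtain divisibility properties of the central characters of the symmetric groups.
The proofs use difference operators and divided differences, one prime at a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(A_n)_{n=0}^\infty$ be an Appell sequence, so that $A_0=1$ and $A_n'=nA_{n-1}$.
Such a sequence is determined by its \textbf{cumulants} $c_1,c_2,\dots$ through
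\begin{equation}\label{eq:egf}
\sum_{n=0}^\infty A_n(x)\frac{t^n}{n!}=e^{xt}f_A(t),
\qquad
f_A(t)=\exp\Biggl(\sum_{k=1}^\infty c_k\frac{t^k}{k!}\Biggr).
\end{equation}
A partition $\lambda$ of length $\ell(\lambda)=s$ has the \textbf{degree vector}
$(n_1,\dots,n_s)=(\lambda_s,\lambda_{s-1}+1,\dots,\lambda_1+s-1)$, and its \textbf{Wronskian Appell polynomial} is the monic polynomial
\begin{equation}\label{eq:WAP}
A_\lambda=\frac{\Wr[A_{n_1},\dots,A_{n_s}]}{\Delta(n_1,\dots,n_s)},
\qquad
\Delta(n_1,\dots,n_s)=\prod_{i<j}(n_j-n_i).
\end{equation}
Because of the denominator, $A_\lambda$ need not have integer coefficients when the $A_n$ do.
The subject of this paper is to decide for which sequences the division is always exact.

Special cases of \eqref{eq:WAP} include the Yablonskii--Vorobiev, generalized Hermite and generalized Okamoto polynomials from the theory of Painlev\'e equations, and the Wronskians that define exceptional Hermite polynomials; references can be found in \cite{BHSS}.
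Bonneux and Stevens conjectured that all Wronskian Hermite polynomials lie in $\Z[x]$ \cite[Conjecture~3.7]{BS}.
Bonneux, Hamaker, Stembridge and Stevens proved this by identifying $A_\lambda$ with a specialization of an augmented Schur function.
Their integrality theorem \cite[Theorem~5.8]{BHSS} states that
\begin{equation}\label{eq:old}
c_k\in(k-1)!\,\Z\ \text{ for all }k
\quad\Longrightarrow\quad
A_\lambda\in\Z[x]\ \text{ for all }\lambda.
\end{equation}
Later work on the coefficients has concentrated on particular sequences.
Bonneux, Dunning and Stevens \cite{BDS} expressed them through characters, cores and quotients for the Hermite polynomials and their analogues with a single nonzero cumulant, and Grosu and Grosu \cite{GG} proved congruences in the Hermite case.
To our knowledge, \eqref{eq:old} has remained the best general criterion.

In this paper we show that the converse of \eqref{eq:old} is false, and that the exact condition is
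\begin{equation}\label{eq:new}
c_k\in\Biggl(\,\prod_{j=1}^{k}\frac{j}{\gcd(j,k)}\Biggr)\Z\ \text{ for all }k
\quad\Longleftrightarrow\quad
A_\lambda\in\Z[x]\ \text{ for all }\lambda.
\end{equation}
The product is a proper divisor of $(k-1)!$ for every composite $k$.
We also solve the problem for Wronskians of bounded size.
For $1\le r\le\infty$, let
\begin{equation}\label{eq:N}
N_{k,r}:=\lcm\Biggl\{\,\prod_{j\in J}\frac{j}{\gcd(j,k)}\ :\ J\subseteq\{1,\dots,k-1\},\ |J|<r\Biggr\}.
\end{equation}
Then $A_\lambda\in\Z[x]$ for all $\lambda$ with $\ell(\lambda)\le r$ if and only if $c_k\in N_{k,r}\Z$ for all $k$.
The case $r=1$ is the classical fact that moments are integers exactly when cumulants are, and the case $r=\infty$ is \eqref{eq:new}.

The proof of \eqref{eq:old} rests on the integrality of the central characters of the symmetric groups.
Our argument does not use characters, and it yields a stronger statement about them.
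It borrows two things from $p$-adic interpolation: Bhargava's basis for the polynomials with integral divided differences \cite{Bhargava}, and the behaviour of binomial coefficients on residue classes that underlies Amice's theorem \cite{Amice}.
We include proofs of both in the form needed.

Section~\ref{sec:overview} lists the results, and Section~\ref{sec:prelim} collects background on Appell sequences and divided differences.
In Section~\ref{sec:operators} we attach a difference operator to an Appell sequence and factor it.
The main theorem is proved in Section~\ref{sec:main}.
Sections~\ref{sec:consequences} and~\ref{sec:examples} contain consequences and examples.

\section{Overview of the main results}
\label{sec:overview}

For $1\le r,n\le\infty$, let $\Y_{r,n}$ be the set of partitions whose degree vector has at most $r$ entries, each at most $n$.
These index the Wronskians of at most $r$ of the polynomials $A_1,\dots,A_n$.

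\begin{itemize}
\item If the cumulants are indeterminates, then the coefficients of the $A_\lambda$ with $\lambda\in\Y_{r,n}$ generate exactly the ring $\Z[c_k/N_{k,r}:k\le n]$ (Theorem~\ref{thm:main}). This is our main theorem.
\item It follows that $A_\lambda\in\Z[x]$ for all $\lambda\in\Y_{r,n}$ if and only if $c_k\in N_{k,r}\Z$ for all $k\le n$ (Corollary~\ref{cor:criterion}). This strengthens \cite[Theorem~5.8]{BHSS}. There is a similar criterion for congruences between two families (Corollary~\ref{cor:congruence}).
\item Every central character of a symmetric group takes a value divisible by
$\prod_i\prod_{j=1}^{\mu_i-1}\gcd(j,\mu_i)$ on the class of cycle type $\mu$. For classes of cycles this divisor is best possible (Theorem~\ref{thm:characters}).
\item The constant terms do not detect integrality: all $A_\lambda(0)$ can be integers while some $A_\lambda$ is not in $\Z[x]$ (Proposition~\ref{prop:constant}).
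\item For $f_A(t)=\exp(\alpha t^d)$, all $A_\lambda$ lie in $\Z[x]$ if and only if $\alpha\prod_{j=1}^d\gcd(j,d)$ is an integer (Corollary~\ref{cor:single}).
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

We follow \cite{Macdonald} for partitions and symmetric functions, and write $\ff{y}{m}=y(y-1)\cdots(y-m+1)$.
The letter $q$ denotes a prime, $v$ is the $q$-adic valuation, and $\cO=\{\alpha\in\Q:v(\alpha)\ge0\}$.

\subsection{Appell sequences}
\label{sec:appell}

The cumulants may lie in any commutative $\Q$-algebra. If they are independent indeterminates, we call the Appell sequence \textbf{generic}.
With $z_k=A_k(0)$, equation \eqref{eq:egf} gives $f_A(t)=\sum_k z_kt^k/k!$ and
\begin{equation}\label{eq:moments}
A_n(x)=\sum_{k=0}^n\binom nk z_kx^{n-k},
\qquad
z_k=c_k+\sum_{i=1}^{k-1}\binom{k-1}{i}c_{k-i}z_i\quad(k\ge1).
\end{equation}
In particular,
\begin{equation}\label{eq:triangular}
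A_k-c_k\in\Z[x,c_1,\dots,c_{k-1}]\qquad(k\ge1).
\end{equation}
For distinct $n_1,\dots,n_s\ge0$, the Wronskian $\Wr[A_{n_1},\dots,A_{n_s}]$ has the same leading term as $\Wr[x^{n_1},\dots,x^{n_s}]$, namely
\begin{equation}\label{eq:leading}
\Delta(n_1,\dots,n_s)\,x^{n_1+\dots+n_s-\binom s2}.
\end{equation}
If we give $x$ weight $1$ and $c_k$ weight $k$, then the generic $A_n$ is homogeneous of weight $n$, and so the generic $A_\lambda$ is homogeneous of weight $|\lambda|$.

\subsection{The moduli}

The numbers \eqref{eq:N} satisfy $N_{k,1}=1$ and $N_{k,2}=\lcm(1,\dots,k)/k$. For $r\ge k$ we have
\[
N_{k,r}=N_{k,\infty}=\frac{k!}{g_k},\qquad\text{where}\quad g_k:=\prod_{j=1}^k\gcd(j,k).
\]
The first values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|rrrrrrrrr}
$k$ & 1&2&3&4&5&6&7&8&9\\
\hline
$N_{k,2}$ &1&1&2&3&12&10&60&105&280\\
$N_{k,3}$ &1&1&2&3&24&10&360&315&1120\\
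$N_{k,\infty}$ &1&1&2&3&24&10&720&315&4480\\
\hline
$(k-1)!$ &1&1&2&6&24&120&720&5040&40320
\end{tabular}
\end{center}

From here to the end of Section~\ref{sec:operators}, we fix the prime $q$ and a finite $r\ge1$. For $m\ge0$, put
\[
\delta(m):=\sum_{i\ge1}\min\bigl(r-1,\lfloor m/q^i\rfloor\bigr),
\qquad
\varepsilon(m):=\sum_{i\ge1}\max\bigl(0,\lfloor m/q^i\rfloor-r+1\bigr).
\]
By Legendre's formula, $\delta(m)+\varepsilon(m)=v(m!)$.

A subset of $\{1,\dots,m\}$ with fewer than $r$ elements contains at most $\min(r-1,\lfloor m/q^i\rfloor)$ multiples of $q^i$, so the product of its elements has valuation at most $\delta(m)$.
Equality holds for a subset consisting of $\min(r-1,\lfloor m/q\rfloor)$ elements of largest valuation.
We fix such a subset and call it $J_m$. All its elements are multiples of $q$.

\begin{lemma}\label{lem:valuation}
If $k=q^hm$ with $q\nmid m$, then $v(N_{k,r})=\delta(m)$.
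\end{lemma}

\begin{proof}
For $1\le j<k$, the number $j/\gcd(j,k)$ is divisible by $q$ exactly when $j=q^hi$ for a multiple $i$ of $q$ in $\{1,\dots,m\}$. Its valuation is then $v(i)$. The claim follows from the preceding paragraph.
\end{proof}

\subsection{Divided differences}

The \textbf{divided differences} $f[a_0,\dots,a_s]$ of $f\in\Q[y]$ are defined by $f[a]=f(a)$ and
\begin{equation}\label{eq:dd}
f[a_1,\dots,a_s,a]-f[a_1,\dots,a_s,b]=(a-b)\,f[a_1,\dots,a_s,a,b].
\end{equation}
They are symmetric polynomials in the nodes, so nodes may be repeated. One with $s+1$ nodes has \textbf{order} $s$.
It vanishes if $\deg f<s$, and it is the coefficient of $y^s$ in $f$ if all nodes are $0$.
For distinct nodes it equals $\sum_i f(a_i)/\prod_{j\ne i}(a_i-a_j)$.
We also have the Leibniz rule
\[
(fg)[a_0,\dots,a_s]=\sum_{i=0}^s f[a_0,\dots,a_i]\,g[a_i,\dots,a_s],
\]
and $F(y)=f(a+by)$ satisfies $F[a_0,\dots,a_s]=b^sf[a+ba_0,\dots,a+ba_s]$.

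\begin{definition}
Let $\cC$ be the set of $f\in\Q[y]$ whose divided differences of order less than $r$ at integer nodes all lie in $\cO$.
\end{definition}

By the rules above, $\cC$ is a ring that contains $\cO[y]$ and is closed under the substitutions $y\mapsto a+by$ with $a,b\in\Z$.
The next lemma is a special case of results of Bhargava \cite{Bhargava}.

\begin{lemma}\label{lem:basis}
The polynomials $b_m(y):=q^{-\varepsilon(m)}\ff ym$ with $m\ge0$ form an $\cO$-basis of $\cC$.
\end{lemma}

\begin{proof}
Let $s<r$, and apply the Leibniz rule to the $m$ linear factors of $\ff ym$.
This writes a divided difference of order $s$ at integer nodes as a sum of terms, each of which is a product of $s+1$ runs of consecutive integers, of lengths $m_0+\dots+m_s=m-s$.
Such a term is divisible by $m_0!\cdots m_s!$. For each $i\ge1$,
\[
\sum_{j=0}^s\Bigl\lfloor\frac{m_j}{q^i}\Bigr\rfloor
\ \ge\ \sum_{j=0}^s\Bigl(\frac{m_j+1}{q^i}-1\Bigr)
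\ =\ \frac{m+1}{q^i}-s-1
\ >\ \Bigl\lfloor\frac m{q^i}\Bigr\rfloor-r.
\]
The left side is a non-negative integer, so $v(m_0!\cdots m_s!)\ge\varepsilon(m)$. Thus $b_m\in\cC$.

Conversely, suppose that $f=\sum_m\beta_mb_m\in\cC$ with $\beta_m\in\Q$.
Consider the divided difference at the nodes $m$ and $m-j$ for $j\in J_m$, which has order less than $r$.
It annihilates $b_i$ for $i>m$, since $b_i$ vanishes at these nodes.
On $b_m$ it takes the value $q^{-\varepsilon(m)}m!/\prod_{j\in J_m}j$, a unit of $\cO$.
Induction on $m$ now gives $\beta_m\in\cO$.
\end{proof}

Write $(\nabla_mf)(y)=f(y)-f(y-m)$.

\begin{lemma}\label{lem:closure}
Let $f\in\cC$.
\begin{itemize}
\item[\textup{(a)}] For all $m\ge1$ and $j\ge0$, we have $\frac1{j!}\,\ff y{jm}\,\nabla_m^jf\in\cC$.
\item[\textup{(b)}] For $1\le d\le r$, there are $\alpha_0,\dots,\alpha_{d-2}\in\cO$ and $\rho\in\cC$ such that
\[
f(qy)=\sum_{i=0}^{d-2}\alpha_iq^iy^i+q^{d-1}\rho(y).
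\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\binom yj\nabla_1^jb_i=\binom ijb_i$, so (a) holds for $m=1$ by Lemma~\ref{lem:basis}.
In general, $\nabla_m^jf$ is an integer combination of the polynomials $(\nabla_1^jf)(y-i)$ with $0\le i\le j(m-1)$.
For each such $i$, the polynomial $\ff{(y-i)}j$ divides $\ff y{jm}$ in $\Z[y]$.
Since $\cC$ is a ring closed under shifts, (a) follows from the case $m=1$.

For (b), let $\alpha_i$ be the coefficient of $y^i$ in $f$. It lies in $\cO$ for $i<r$. Put $G(y)=f(qy)-\sum_{i\le d-2}\alpha_iq^iy^i$.
We must show that the divided differences of $G$ of order $s<r$ at integer nodes lie in $q^{d-1}\cO$.
If $s\ge d-1$, they agree with those of $f(qy)$, which lie in $q^s\cO$.
For $s\le d-2$ we use downward induction.
The divided difference with all nodes $0$ vanishes, and by \eqref{eq:dd}, moving one node changes it by an integer multiple of a divided difference of order $s+1$.
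\end{proof}

\section{Wronskian Appell polynomials and difference operators}
\label{sec:operators}

Fix a finite $n\ge1$ and indeterminates $u=(u_1,\dots,u_n)$. In this section, $A$ is the Appell sequence with
\begin{equation}\label{eq:u}
c_k=N_{k,r}u_k\quad(k\le n),\qquad c_k=0\quad(k>n).
\end{equation}

Let $\cE=\bigoplus_{j\ge0}\Q[y]T^j$ be the ring of difference operators, with the relation $Tf(y)=f(y-1)T$.
The ring $\cE[[u]]$ acts $\Q[[u]]$-linearly on $\Q[y][[u]]$, with $T$ acting as the substitution $y\mapsto y-1$.
We write $X(f)$ for the action and use juxtaposition for products in $\cE[[u]]$.

The operator $D=yT$ satisfies $D^k/k!=\binom ykT^k$. Define
\[
S:=f_A(D)=\exp\Biggl(\sum_{k=1}^n u_kN_{k,r}\frac{D^k}{k!}\Biggr)=\sum_{k=0}^\infty z_k\binom ykT^k\ \in\ \cE[[u]].
\]
For integers $\nu,j\ge0$, equation \eqref{eq:moments} gives
\begin{equation}\label{eq:entries}
S(\ff yj)\big|_{y=\nu}=\sum_{k=0}^\nu z_k\binom\nu k\ff{(\nu-k)}j=A_\nu^{(j)}(1).
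\end{equation}
Thus $S$ produces the entries of the Wronskian at $x=1$.

We will study the factor of $S$ belonging to $u_k$ on residue classes modulo $q^{v(k)}$. For $h\ge0$ and $a\in\Z$, define the rings
\[
\cC_{h,a}:=\{f\in\Q[y]:f(a+q^hy)\in\cC\},
\qquad
\cE_{h,a}:=\bigoplus_{j\ge0}\cC_{h,a}\,T^{jq^h}.
\]
They depend only on $a$ modulo $q^h$. Moreover, $\cC_{0,a}=\cC$ and $\cC_{h,a}\subseteq\cC_{h+1,a}$.
Because of the factorials in the exponential series, the factors of $S$ need not lie in these rings of operators.
The next result shows that conjugation by them nevertheless preserves the rings.

\begin{proposition}\label{prop:conjugation}
Let $h=v(k)$ and $B=N_{k,r}D^k/k!$. For every $a\in\Z$ and $X\in\cE_{h,a}$,
\[
e^{-tB}Xe^{tB}\in\cE_{h,a}[[t]].
\]
\end{proposition}

\begin{proof}
We may assume $0\le a<q^h$. Put $\eta=(y-a)/q^h$ and $U=T^{q^h}$.
Then $U\eta=(\eta-1)U$, and the ring $\cE_{h,a}$ is generated by $U$ and the $f(\eta)$ with $f\in\cC$.

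We first show that for every $m\ge1$,
\begin{equation}\label{eq:amice}
\binom y{q^hm}=w_m(\eta)\binom\eta m,
\qquad\text{where $w_m\in\cO[\eta]$ and $v(w_m(0))=0$.}
\end{equation}
Consider the factors $y-i=q^h\eta+(a-i)$ for $0\le i<q^hm$.
Those with $i\equiv a\pmod{q^h}$ have product $q^{hm}\ff\eta m$.
Each of the others is $q^{v(a-i)}$ times a polynomial in $\Z[\eta]$ whose constant term is prime to $q$.
The total exponent of $q$ extracted in this way is
\[
\sum_i\min\bigl(h,v(a-i)\bigr)=m(q^{h-1}+\dots+q+1)=v\bigl((q^hm)!\bigr)-v(m!),
\]
which proves \eqref{eq:amice}.

Now write $k=q^hm$. By \eqref{eq:amice} and Lemma~\ref{lem:valuation}, $B=w(\eta)b_m(\eta)U^m$ for some $w\in\cO[\eta]$. Hence
\begin{equation}\label{eq:powers}
B^j\in\cO[\eta]\cdot q^{-j\varepsilon(m)}\,\ff\eta{jm}\,U^{jm}\qquad(j\ge0).
\end{equation}

\emph{Case 1: $\varepsilon(m)>0$.} We claim that
\begin{equation}\label{eq:super}
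\varepsilon(jm)\ge j\varepsilon(m)+v(j!)\qquad(j\ge1).
\end{equation}
For $r=1$, this holds because $(jm)!/(m!^j\,j!)$ is an integer.
For $r\ge2$, each summand of $\varepsilon(jm)$ is at least $j$ times the corresponding summand of $\varepsilon(m)$.
Since $\lfloor m/q\rfloor\ge r$, the first summand exceeds this bound by at least $(j-1)(r-1)\ge j-1\ge v(j!)$. This proves \eqref{eq:super}.
Together with \eqref{eq:powers} and Lemma~\ref{lem:basis}, it gives $B^j/j!\in\cE_{h,a}$.
So $e^{\pm tB}\in\cE_{h,a}[[t]]$, and the result follows.

\emph{Case 2: $\varepsilon(m)=0$.} The map $\sigma(X)=e^{-tB}Xe^{tB}$ is a ring homomorphism, so it suffices to treat the generators.
For $f\in\cC$ we have $f(\eta)B-Bf(\eta)=(\nabla_mf)(\eta)B$, and iterating this commutator gives
\[
\sigma(f(\eta))=\sum_{j=0}^\infty\frac{t^j}{j!}(\nabla_m^jf)(\eta)\,B^j.
\]
This lies in $\cE_{h,a}[[t]]$ by \eqref{eq:powers} and Lemma~\ref{lem:closure}(a). In particular, $\sigma(\eta)=\eta+tmB$.

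It remains to treat $U$. The subring $\cP=\bigoplus_j\cO[\eta]U^j$ of $\cE_{h,a}$ contains $B$.
By \eqref{eq:amice}, $D^{q^h}/(q^h)!=E(\eta)U$, where $E(\eta)=\eta\,w_1(\eta)$ is a primitive polynomial in $\cO[\eta]$.
This operator commutes with $B$, so it is fixed by $\sigma$; that is,
\[
E(\eta+tmB)\,\sigma(U)=E(\eta)U.
\]
Write $\sigma(U)=\sum_jX_jt^j$ with $X_j\in\bigoplus_i\Q[\eta]U^i$, and note that $E(\eta+tmB)\in E(\eta)+t\cP[t]$.
If $X_0,\dots,X_{j-1}\in\cP$, then comparing coefficients of $t^j$ shows that $E(\eta)X_j\in\cP$.
Gauss's lemma, applied to the coefficient of each $U^i$, gives $X_j\in\cP$.
Hence $\sigma(U)\in\cP[[t]]$.
\end{proof}

Group the commuting factors of $S$ by setting
\[
S_h:=\prod_{k\le n,\ v(k)=h}\exp\Bigl(u_kN_{k,r}\frac{D^k}{k!}\Bigr)\qquad(h\ge0).
\]
Define $\gamma_h\in\Q[y][[u]]$ by $\gamma_0=1$ and $\gamma_{h+1}=S_h(\gamma_h)$.
These series equal $1$ at $u=0$, so they are invertible, and we may form the operators
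\[
R_h:=\gamma_{h+1}^{-1}\,S_h\,\gamma_h\ \in\ \cE[[u]].
\]
Fix $L$ with $q^L>n$. Then $S=S_{L-1}\cdots S_0$, and therefore
\begin{equation}\label{eq:factorization}
S=\gamma_L\,R_{L-1}\cdots R_1R_0,\qquad \gamma_L=S(1).
\end{equation}

\begin{theorem}\label{thm:factorization}
For all $h\ge0$ and $a\in\Z$, the operator $R_h$ maps $\cC_{h,a}[[u]]$ onto itself.
\end{theorem}

\begin{proof}
Fix $a$. We prove the statement by induction on $h$, together with
\begin{equation}\label{eq:shift}
T^{q^h}(\gamma_h)\in\gamma_h\,\cC_{h,a}[[u]],
\end{equation}
which is trivial for $h=0$.

Assume \eqref{eq:shift} for some $h$. Since $T^{q^h}$ acts as a ring homomorphism and preserves $\cC_{h,a}$, the set $M=\gamma_h\cC_{h,a}[[u]]$ is stable under $\cE_{h,a}[[u]]$.
Applying Proposition~\ref{prop:conjugation} to each factor of $S_h$ gives
\[
S_h^{-1}\,\cE_{h,a}[[u]]\,S_h\subseteq\cE_{h,a}[[u]],
\]
so $S_h(M)$ is also stable under $\cE_{h,a}[[u]]$.
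As $S_h(M)$ contains $\gamma_{h+1}$, it contains $\gamma_{h+1}\cC_{h,a}[[u]]$.
Equivalently, $R_h^{-1}$ maps $\cC_{h,a}[[u]]$ into itself.
The operator $1-R_h^{-1}$ vanishes at $u=0$, so $R_h=\sum_{j\ge0}(1-R_h^{-1})^j$ also maps $\cC_{h,a}[[u]]$ into itself.
This proves the statement for $h$.

It follows that $\gamma_{h+1}\cC_{h,a}[[u]]=S_h(M)$ is stable under $T^{q^h}$, and hence under $T^{q^{h+1}}$.
Since $\cC_{h,a}\subseteq\cC_{h+1,a}$, we obtain \eqref{eq:shift} for $h+1$.
\end{proof}

\section{Integer coefficients}
\label{sec:main}

\subsection{Divisibility by the Vandermonde determinant}

\begin{proposition}\label{prop:sufficient}
Let $r$ and $n$ be finite and let $A$ be generic. If $\lambda\in\Y_{r,n}$, then the coefficients of $A_\lambda$ lie in $\Z[c_k/N_{k,r}:k\le n]$.
\end{proposition}

\begin{proof}
By \eqref{eq:triangular}, $A_\lambda$ involves only $c_1,\dots,c_n$, so we may work with the sequence \eqref{eq:u}.
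By homogeneity, each monomial in $u$ occurs in $A_\lambda$ with only one power of $x$.
It therefore suffices to prove that $A_\lambda(1)\in\cO[[u]]$ for every prime $q$.

Let $(n_1,\dots,n_s)$ be the degree vector of $\lambda$, so that $s\le r$. For $0\le h\le L$, define $\Q[[u]]$-linear maps $\phi_{i,h}:\Q[y][[u]]\to\Q[[u]]$ by
\[
\phi_{i,h}(f)=(R_{L-1}\cdots R_h)(f)\big|_{y=n_i}.
\]
Thus $\phi_{i,L}$ is evaluation at $n_i$. By \eqref{eq:entries} and \eqref{eq:factorization},
\begin{equation}\label{eq:Wrphi}
\Wr[A_{n_1},\dots,A_{n_s}](1)=\prod_{i=1}^sA_{n_i}(1)\cdot\det\bigl[\phi_{i,0}(\ff y{j-1})\bigr]_{1\le i,j\le s}.
\end{equation}

We claim the following. If $I\subseteq\{1,\dots,s\}$ and $n_i\equiv a\pmod{q^h}$ for all $i\in I$, then
\begin{equation}\label{eq:claim}
\det\bigl[\phi_{i,h}(f_j)\bigr]_{i\in I,\ 1\le j\le|I|}\ \in\ \Biggl(\,\prod_{\substack{i,i'\in I\\ i<i'}}\frac{n_{i'}-n_i}{q^h}\Biggr)\cO[[u]]
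\qquad\text{for all } f_1,\dots,f_{|I|}\in\cC_{h,a}[[u]].
\end{equation}
Since $A_{n_i}(1)\in\Z[u]$ by \eqref{eq:triangular}, the case $h=0$ of \eqref{eq:claim} shows that \eqref{eq:Wrphi} lies in $\Delta(n_1,\dots,n_s)\cO[[u]]$, as required.

We prove \eqref{eq:claim} by downward induction on $h$.
If $h=L$, then $|I|\le1$ because $q^L>n$, and the claim holds because elements of $\cC_{L,a}$ take values in $\cO$ on $a+q^L\Z$.

Let $h<L$. We have $\phi_{i,h}(f_j)=\phi_{i,h+1}(F_j)$, where $F_j=R_h(f_j)$ lies in $\cC_{h,a}[[u]]$ by Theorem~\ref{thm:factorization}.
Split $I$ into blocks according to the residue of $n_i$ modulo $q^{h+1}$, and apply the Laplace expansion along these blocks of rows.
If $i$ and $i'$ lie in different blocks, then $(n_{i'}-n_i)/q^h$ is a unit of $\cO$.
So it suffices to show that, for a block $I'$ of size $d$, every $d\times d$ minor of $[\phi_{i,h+1}(F_j)]$ with row set $I'$ is divisible in $\cO[[u]]$ by
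\begin{equation}\label{eq:block}
\prod_{\substack{i,i'\in I'\\ i<i'}}\frac{n_{i'}-n_i}{q^h}
=q^{\binom d2}\prod_{\substack{i,i'\in I'\\ i<i'}}\frac{n_{i'}-n_i}{q^{h+1}}.
\end{equation}

Let $a'$ be the residue belonging to $I'$, and put $\eta=(y-a')/q^{h+1}$.
Since $\cC_{h,a}=\cC_{h,a'}$ and $d\le r$, we may apply Lemma~\ref{lem:closure}(b) to the coefficient of each monomial in $u$ in $F_j(a'+q^hy)$. This gives
\[
F_j=\sum_{e=0}^{d-2}\alpha_{j,e}\,q^e\eta^e+q^{d-1}\rho_j,
\qquad \alpha_{j,e}\in\cO[[u]],\quad\rho_j\in\cC_{h+1,a'}[[u]].
\]
Expand the minor by linearity in its columns.
A term in which two columns use the same $\eta^e$ vanishes.
Every other term is an $\cO[[u]]$-multiple of $q^{0+1+\dots+(d-1)}$ times a determinant of the form \eqref{eq:claim}, with $(h+1,a',I')$ in place of $(h,a,I)$.
By induction, it is divisible by \eqref{eq:block}.
\end{proof}

\subsection{The ring generated by the coefficients}

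To recover the cumulants from the Wronskians, we use one coefficient for each of the sets $J$ in \eqref{eq:N}.

\begin{proposition}\label{prop:necessary}
Let $A$ be generic, let $J\subseteq\{1,\dots,k-1\}$, and let $\lambda$ be the partition whose degree vector consists of $k$ and the numbers $k-j$ with $j\in J$.
Then the coefficient of $x^{|\lambda|-k}$ in $A_\lambda$ has the form
\[
\kappa_J\,c_k+P(c_1,\dots,c_{k-1}),\qquad\text{where}\quad\kappa_J=\prod_{j\in J}\Bigl(1-\frac kj\Bigr)
\]
and $P$ has rational coefficients. Moreover, for every finite $r$, the numbers $N_{k,r}\kappa_J$ with $|J|<r$ are integers with greatest common divisor $1$.
\end{proposition}

\begin{proof}
Write the degree vector as $(n_1,\dots,n_{s-1},k)$. By \eqref{eq:triangular} and linearity of the Wronskian in its last argument,
\[
A_\lambda-c_k\frac{\Wr[A_{n_1},\dots,A_{n_{s-1}},A_0]}{\Delta(n_1,\dots,n_{s-1},k)}\ \in\ \Q[x,c_1,\dots,c_{k-1}].
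\]
By \eqref{eq:leading}, the polynomial multiplying $c_k$ has degree $|\lambda|-k$ and leading coefficient
\[
\frac{\Delta(n_1,\dots,n_{s-1},0)}{\Delta(n_1,\dots,n_{s-1},k)}=\prod_{i<s}\frac{-n_i}{k-n_i}=\kappa_J.
\]

The reduced denominator of $1-k/j$ is $j/\gcd(j,k)$, so $N_{k,r}\kappa_J\in\Z$ when $|J|<r$.
Given a prime $q$, write $k=q^hm$ with $q\nmid m$, and take $J=\{q^hi:i\in J_m\}$.
Each $i\in J_m$ is a multiple of $q$, so $i<m$ and $v(1-m/i)=-v(i)$.
Hence $v(\kappa_J)=-\delta(m)$, and $N_{k,r}\kappa_J$ is prime to $q$ by Lemma~\ref{lem:valuation}.
\end{proof}

For example, $k=5$ and $J=\{2,4\}$ give $\lambda=(3,2,1)$ and $\kappa_J=3/8$. When $c_1=0$, this polynomial is
\[
A_{(3,2,1)}=x^6-\tfrac52c_3x^3+\tfrac38c_5x-\tfrac54c_3^2.
\]

\begin{theorem}\label{thm:main}
Let $A$ be the generic Appell sequence and let $1\le r,n\le\infty$. The subring of $\Q[c_1,c_2,\dots]$ generated by the coefficients of the polynomials $A_\lambda$ with $\lambda\in\Y_{r,n}$ is
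\[
\Z\Bigl[\,\frac{c_k}{N_{k,r}}\ :\ k\le n\,\Bigr].
\]
\end{theorem}

\begin{proof}
The case $n=\infty$ follows from the finite cases by taking unions.
For finite $n$, replacing $r$ by $\min(r,n)$ changes neither ring. So we may assume that $r$ and $n$ are finite.

Let $\Gamma$ be the ring generated by the coefficients, and put $u_k=c_k/N_{k,r}$.
Proposition~\ref{prop:sufficient} gives $\Gamma\subseteq\Z[u_1,\dots,u_n]$.
For $k\le n$ and $|J|<r$, the partitions in Proposition~\ref{prop:necessary} belong to $\Y_{r,n}$.
Taking an integer combination of the coefficients found there, we see that $\Gamma$ contains an element $u_k+Q_k(u_1,\dots,u_{k-1})$.
The polynomial $Q_k$ has integer coefficients by the inclusion just noted.
Induction on $k$ now shows that $u_k\in\Gamma$ for all $k\le n$.
\end{proof}

Specializing the cumulants gives the following criterion. Its case $R=\Z$, $r=n=\infty$ is \eqref{eq:new}.

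\begin{corollary}\label{cor:criterion}
Let $A$ be an Appell sequence over a commutative $\Q$-algebra $K$, let $R$ be a subring of $K$, and let $1\le r,n\le\infty$. The following statements are equivalent:
\begin{itemize}
\item[\textup{(a)}] $A_\lambda\in R[x]$ for all $\lambda\in\Y_{r,n}$.
\item[\textup{(b)}] $c_k\in N_{k,r}R$ for all $k\le n$.
\end{itemize}
\end{corollary}

\section{Some consequences}
\label{sec:consequences}

\subsection{Products and congruences}

Cumulants add when generating functions are multiplied.
So Corollary~\ref{cor:criterion} shows that, for each $r$ and $n$, the series $f_A$ for which $A_\lambda\in\Z[x]$ for all $\lambda\in\Y_{r,n}$ form a group under multiplication.
Congruences between members of this group can also be read off from the cumulants.

\begin{corollary}\label{cor:congruence}
Let $A$ and $\tilde A$ be Appell sequences whose cumulants $c_k$ and $\tilde c_k$ lie in $N_{k,r}\Z$ for all $k\le n$, and let $m\ge1$.
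Then $A_\lambda\equiv\tilde A_\lambda\pmod m$ for all $\lambda\in\Y_{r,n}$ if and only if $c_k\equiv\tilde c_k\pmod{mN_{k,r}}$ for all $k\le n$.
\end{corollary}

\begin{proof}
The two sequences define two homomorphisms from the ring in Theorem~\ref{thm:main} to $\Z/m\Z$.
Each condition says that these homomorphisms agree on a generating set.
\end{proof}

\subsection{Central characters}

Let $H(\lambda)$ be the product of the hook lengths of $\lambda$, and let $\varphi_A$ be the homomorphism on symmetric functions with $\varphi_A(h_m)=A_m/m!$.
By \cite[Theorem~4.1 and Proposition~4.3]{BHSS},
\begin{equation}\label{eq:phi}
\varphi_A\bigl(H(\lambda)s_\lambda\bigr)=A_\lambda,\qquad
\varphi_A(p_1)=x+c_1,\qquad
\varphi_A(p_k)=\frac{c_k}{(k-1)!}\quad(k\ge2).
\end{equation}
For partitions $\lambda$ and $\mu$ of the same size, let $\chi^\lambda$ be the irreducible character of the symmetric group and $K_\mu$ the conjugacy class that they index.
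The \textbf{central character} of $\chi^\lambda$ has the value $\omega^\lambda_\mu=|K_\mu|\chi^\lambda(K_\mu)/\chi^\lambda(1)$ on this class.
The Frobenius formula \cite[I.7]{Macdonald} can be written as
\begin{equation}\label{eq:frobenius}
H(\lambda)s_\lambda=\sum_\mu\omega^\lambda_\mu\,p_\mu.
\end{equation}
It is classical that $\omega^\lambda_\mu\in\Z$, and this is the fact behind \eqref{eq:old}. Theorem~\ref{thm:main} refines it as follows.

\begin{theorem}\label{thm:characters}
Let $1\le r\le\infty$, and put $G_{k,r}=(k-1)!/N_{k,r}$, so that $G_{k,\infty}=\prod_{j=1}^{k-1}\gcd(j,k)$.
\begin{itemize}
\item[\textup{(a)}] If $\ell(\lambda)\le r$, then $\omega^\lambda_\mu$ is divisible by $\prod_iG_{\mu_i,r}$.
\item[\textup{(b)}] For $k\ge2$, the greatest common divisor of the numbers $\omega^\lambda_{(k,1,\dots,1)}$, over all $\lambda$ with $\ell(\lambda)\le r$ and $|\lambda|\ge k$, is exactly $G_{k,r}$.
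\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ be generic and $u_k=c_k/N_{k,r}$. By \eqref{eq:phi} and \eqref{eq:frobenius},
\[
A_\lambda(0)=\sum_\mu\omega^\lambda_\mu\prod_i\frac{u_{\mu_i}}{G_{\mu_i,r}}.
\]
This polynomial in the $u_k$ has integer coefficients by Theorem~\ref{thm:main}, which proves (a).
In the same way, the coefficient of $u_kx^{|\lambda|-k}$ in $A_\lambda$ is $\omega^\lambda_{(k,1,\dots,1)}/G_{k,r}$.
These integers have greatest common divisor $1$ by Proposition~\ref{prop:necessary}, applied with $\min(r,k)$ in place of $r$. This proves (b).
\end{proof}

For instance, whatever $\lambda$ is, each cycle of length $4$, $6$, $8$, $9$ or $10$ contributes a factor $2$, $12$, $16$, $9$ or $80$, respectively.

\subsection{Constant terms}

By \eqref{eq:moments}, an Appell sequence lies in $\Z[x]$ as soon as its constant terms are integers.
One might therefore hope to replace condition (a) of Corollary~\ref{cor:criterion} by a condition on the numbers $A_\lambda(0)$. This is not possible.

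\begin{proposition}\label{prop:constant}
Let $f_A(t)=1+8t/(2-t^2)$. Then $A_\lambda(0)\in\Z$ for every $\lambda$, but $A_\lambda\notin\Z[x]$ for some $\lambda$.
\end{proposition}

\begin{proof}
Let $\psi$ be $\varphi_A$ followed by evaluation at $x=0$, so that
\[
\sum_{m=0}^\infty\psi(h_m)t^m=f_A(t)=1+4t+2t^3+t^5+\tfrac12t^7+\cdots.
\]
Since $p_7-7h_7\in\Z[h_1,\dots,h_6]$, we have $c_7/N_{7,\infty}=c_7/6!=\psi(p_7)\notin\Z$.
The second assertion follows from Corollary~\ref{cor:criterion}.

We have $A_\lambda(0)=H(\lambda)\psi(s_\lambda)\in\Z[\frac12]$, so for the first assertion only $q=2$ matters.
Put $\theta_{a,b}=2^{(a+b+1)/2}\psi(s_{(a+1,1^b)})$ and $F(t)=f_A(\sqrt2\,t)=1+4\sqrt2\,t/(1-t^2)$.
Pieri's rule for $h_ae_b$ gives
\[
\sum_{a,b\ge0}\theta_{a,b}\,w^at^b=\frac{F(w)/F(-t)-1}{w+t}
=\frac{4\sqrt2\,(1-wt)}{(1-w^2)(1-4\sqrt2\,t-t^2)}.
\]
Hence the matrix $[\theta_{a,b}]$ has rank at most $2$, and its entries lie in $2^{5/2}\Z[\sqrt2]$.

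Suppose that $\lambda$ has $d$ diagonal cells. By Giambelli's formula \cite[I.3, Ex.~9]{Macdonald}, $2^{|\lambda|/2}\psi(s_\lambda)$ is a $d\times d$ minor of this matrix.
So $\psi(s_\lambda)=0$ if $d\ge3$, and $v(\psi(s_\lambda))\ge(5d-|\lambda|)/2$ if $d\le2$.
In the latter case the $2$-core $\bar\lambda$ is a staircase with at most $d$ diagonal cells, so $|\bar\lambda|\le d(2d+1)\le5d$.
The number of even hook lengths of $\lambda$ is $(|\lambda|-|\bar\lambda|)/2$ \cite[I.1, Ex.~8]{Macdonald}.
Thus $v(H(\lambda))\ge(|\lambda|-5d)/2$, and $v(A_\lambda(0))\ge0$.
\end{proof}

We do not know whether the $A_\lambda$ must have integer coefficients if all of them take integer values at all integers.

\section{Results for specific Appell sequences}
\label{sec:examples}

For examples it is convenient to restate \eqref{eq:new}: all $A_\lambda$ lie in $\Z[x]$ if and only if
\begin{equation}\label{eq:param}
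f_A(t)=\exp\Biggl(\sum_{k=1}^\infty u_k\frac{t^k}{g_k}\Biggr)
=\exp\Bigl(u_1t+u_2\frac{t^2}2+u_3\frac{t^3}3+u_4\frac{t^4}8+u_5\frac{t^5}5+u_6\frac{t^6}{72}+\cdots\Bigr)
\end{equation}
for some integers $u_1,u_2,\dots$.

\subsection{Sequences with one nonzero cumulant}

The family $f_A(t)=\exp(\alpha t^d)$ contains the Hermite polynomials ($d=2$, $\alpha=-1/2$) and the sequence that produces the Yablonskii--Vorobiev polynomials ($d=3$, $\alpha=-4/3$).
In \cite[Section~7.2]{BHSS}, the condition $d\alpha\in\Z$ was shown to be sufficient for integrality.

\begin{corollary}\label{cor:single}
If $f_A(t)=\exp(\alpha t^d)$, then the coefficient of $x^{|\lambda|-jd}$ in $A_\lambda$ is an integer multiple of $(g_d\alpha)^j$.
All $A_\lambda$ lie in $\Z[x]$ if and only if $g_d\alpha\in\Z$.
\end{corollary}

\begin{proof}
We have $c_d/N_{d,\infty}=g_d\alpha$, and the other cumulants vanish.
The first assertion follows from Theorem~\ref{thm:main} and homogeneity, and the second from Corollary~\ref{cor:criterion}.
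\end{proof}

So the earlier condition is necessary exactly when $d$ is $1$ or a prime.
The first new case is $f_A(t)=\exp(t^4/8)$, where for instance $A_{(4)}=x^4+3$ and $A_{(3,1)}=x^4-1$.

The same family shows that no bound on the length suffices to test integrality.
Given a finite $r$, take $d=2r+1$ and $\alpha=N_{d,r}/d!$. Then $A_\lambda\in\Z[x]$ whenever $\ell(\lambda)\le r$.
However, Lemma~\ref{lem:valuation} with $q=2$ gives $v(N_{d,r+1})>v(N_{d,r})$, so integrality fails for some partition of length $r+1$.

\subsection{Laguerre polynomials and power substitutions}

The modified Laguerre polynomials of \cite[Section~7.3]{BHSS} have $f_A(t)=(1+t)^\alpha$ and $c_k=(-1)^{k-1}(k-1)!\,\alpha$.
They satisfy \eqref{eq:new} exactly when $\alpha\in\Z$.
From these, or from any other solution of \eqref{eq:new}, further solutions arise by substitution.

\begin{corollary}
Let $d\ge1$ and $f_{\tilde A}(t)=f_A(t^d/g_d)$. If all $A_\lambda$ lie in $\Z[x]$, then so do all $\tilde A_\lambda$.
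\end{corollary}

\begin{proof}
By \eqref{eq:param}, it suffices to show that $g_kg_d^k$ divides $g_{dk}$.
Fix a prime $q$, and write $k'$ for the part of $k$ prime to $q$.
Then $v(g_k)=\sum_{i=1}^{v(k)}k/q^i=(k-k')/(q-1)$, and therefore
\[
v(g_{dk})-v(g_k)-k\,v(g_d)=\frac{(k-k')(d'-1)}{q-1}\ge0.\qedhere
\]
\end{proof}

For example, $f_A(t)=1+t^2/2$ gives the Appell sequence $A_n(x)=x^n+\binom n2x^{n-2}$, and all its Wronskian Appell polynomials have integer coefficients.
Here $c_{2j}/(2j-1)!=(-2)^{1-j}$, so the quotients that \eqref{eq:old} requires to be integers have unbounded denominators.

\end{document}
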